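\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\begin{document}

\begin{center}
{\bf\Large Shear Viscosity and the Final State of\\[2mm] Homogeneous Cosmologies}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{1cm}

Spatially homogeneous models of every type and of any dimension are considered for a comoving barotropic fluid whose shear viscosity $\eta$ depends on the energy density $\epsilon$. Their evolution is treated as a damped motion in the space of invariant metrics of fixed volume. Under a monotonicity assumption on the viscosity law, it is proved that all ever-expanding models isotropize if and only if $\int_0(\epsilon\eta)^{-2/3}d\epsilon$ converges. For $\eta=\alpha\epsilon^n$ this means $n<1/2$. No cosmological constant and no smallness of the initial anisotropy are needed. When the integral converges, cosmological dimensional reduction is impossible, but the final state need not be a Friedmann universe. Every invariant metric of negative scalar curvature occurs as a final shape, and each one that is not Einstein is reached by a cosmology that begins with zero energy density and bounded curvature. When the integral diverges, only Einstein metrics can be final shapes.

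\newpage
\section{Introduction}

Misner [1] proposed that viscosity is the reason why the universe expands isotropically. The main obstacle to this proposal is anisotropic spatial curvature, which keeps generating new shear. Collins and Hawking [2] showed that, under the dominant energy and positive pressure conditions, only the Bianchi types I, V, VII$_0$ and VII$_h$ can approach isotropy. Wald [3] proved that a positive cosmological constant isotropizes all the types I--VIII. It is natural to ask whether shear viscosity alone can do so, and how strong it must be.

Belinskii and Khalatnikov [4] studied viscous type I models and found that the gravitational field can create matter. Banerjee et al.\ [5] obtained type I solutions for stiff matter with $\eta=\alpha\epsilon^n$. Huang [6] analyzed these models in the plane of the Hubble functions, for all $n$ and in any dimension. He described cosmologies that start from zero density, without a singularity if $0\le n<1$, and end as a Friedmann universe. He also gave a solution with $n=1$ that exhibits dimensional reduction. His analysis is confined to flat slices, and he left other equations of state open.

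Later qualitative studies of curved expanding models mostly treat one or two Bianchi types with scale-invariant transport coefficients [7--9]. For contracting universes, Ganguly [10] gave no-hair results with $\eta$ proportional to the Hubble rate, and Ganguly and Quintin [11] examined other laws in types I and IX. Mimoso and Crawford [12] observed that an anisotropic stress can cancel anisotropic curvature and so permit shear-free expansion. Thorsrud et al.\ [13] showed that certain solutions of this kind, supported by a massless field, are stable. To our knowledge, no criterion for late-time isotropization by viscosity has been given that covers all homogeneous models and all initial data.

In this paper we find the exact criterion, namely
\begin{equation}
\int_0\frac{d\epsilon}{[\epsilon\,\eta(\epsilon)]^{2/3}}<\infty . \label{crit}
\end{equation}
It is independent of the dimension and of the equation of state. Under (\ref{crit}) the history described in Ref.\ [6], from a regular empty state to isotropic expansion, occurs for an open set of solutions on every homogeneous space that has a non-Einstein metric of negative scalar curvature. We also find that two conclusions of Ref.\ [6] must be restricted. The picture of the anisotropy as a particle in a potential is due to Misner. The use of a cross term between velocity and force in Sec.\ 4 is adapted from the theory of damped gradient systems [14].

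Section 2 contains the field equations and the statement of the results. In Sec.\ 3 we treat the solutions whose scale factor grows linearly, prove that (\ref{crit}) is necessary, and discuss the initial state and some examples. The remaining solutions are treated in Sec.\ 4, and Sec.\ 5 gives the conclusions. The late-stage form of the solutions for a power law is derived in the Appendix.

\section{Einstein Field Equations}

Let $X=G/K$ be a homogeneous space of dimension $D\ge3$, where $G$ is a connected Lie group acting effectively and $K$ is compact. This includes all Bianchi types and the Kantowski--Sachs models. The space-time metric is
\begin{equation}
-dt^2+a(t)^2h(t),
\end{equation}
where $h$ is an invariant metric on $X$ with a fixed volume form. We call $h$ the {\it shape}; it need not be diagonal. We write $-F(h)$ for its scalar curvature and $S(h)$ for its trace-free Ricci endomorphism. Thus $S=0$ means that $h$ is an Einstein metric.

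Put $H=\dot a/a$, $\sigma=\frac12h^{-1}\dot h$ and $|\sigma|^2=\tr\sigma^2$. The Hubble functions $H_i$ are the eigenvalues of $H+\sigma$. The fluid is comoving, with density $\epsilon>0$ and spatial stress $p-2\eta\sigma$. We assume throughout that $p$ and $\eta>0$ are $C^1$ functions of $\epsilon>0$, that
\begin{equation}
p=(\gamma(\epsilon)-1)\epsilon,\qquad 2/D<\gamma_-\le\gamma(\epsilon)\le\gamma_+<\infty,
\end{equation}
and that for small $\epsilon$
\begin{equation}
\eta\ \text{is nondecreasing},\qquad f\equiv\sqrt\epsilon/\eta\ \text{is monotone}. \label{mono}
\end{equation}
This allows dust, radiation and stiff matter, and every law $\eta=\alpha\epsilon^n$ with $n\ge0$.

With $\kappa=(D\gamma-2)/(D-1)>0$, the Einstein equations are
\begin{gather}
\dot\sigma=-(DH+2\eta)\sigma-S/a^2,\qquad
\dot\epsilon=-D\gamma H\epsilon+2\eta|\sigma|^2, \label{evol}\\
D(D-1)H^2=|\sigma|^2+F/a^2+2\epsilon,\qquad \dv\sigma=0, \label{con}\\
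-D(\dot H+H^2)=|\sigma|^2+\kappa\epsilon . \label{ray}
\end{gather}
Since $\dv S=0$, Eq.\ (\ref{evol}) preserves the condition $\dv\sigma=0$. The first variation of the scalar curvature then gives $\dot F=2\tr(S\sigma)$. For $H>0$, Eq.\ (\ref{ray}) follows from the other equations.

The shapes form the space $\mathcal P$ of $K$-invariant positive matrices of unit determinant. We represent a tangent vector $\delta h$ by $\frac12h^{-1}\delta h$ and use the product $\langle x,y\rangle=\tr(xy)$. Then $\mathcal P$ is a complete, totally geodesic submanifold of $SL(D)/SO(D)$. Define
\begin{gather*}
ds=dt/a,\qquad \tau=\ln[a/a(0)],\qquad b=\dot a,\qquad v=a\sigma,\qquad m=a^2\epsilon,\\
\Sigma=|\sigma|/H=|v|/b,\qquad \Omega=\epsilon/H^2=m/b^2 .
\end{gather*}
A prime denotes $d/ds$, so that $\tau'=b$. The curve $h(s)$ has velocity $v$ and covariant acceleration $v'$, and the equations become
\begin{gather}
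v'=-\mu v-S,\qquad \mu=(D-1)b+2a\eta, \label{v}\\
E'=-2\mu|v|^2,\qquad E=|v|^2+F, \label{E}\\
D(D-1)b^2=E+2m,\qquad -Db'=|v|^2+\kappa m. \label{b}
\end{gather}
The length of this curve is $L=\int|v|\,ds=\int\Sigma\,d\tau=\int|\sigma|\,dt$.

A solution is {\it ever-expanding} if $H>0$ on its whole future interval of existence. If $F\ge0$ on $\mathcal P$, as in Bianchi types I--VIII [3], Eq.\ (\ref{con}) shows that every initially expanding solution has this property. Following Ref.\ [2], we say that such a solution {\it isotropizes} if $\Sigma\to0$ and $h$ converges to a final shape $h_\infty\in\mathcal P$.

\medskip
\noindent{\bf Theorem 1.} {\it (a) If (\ref{crit}) holds, every ever-expanding solution on every $X$ isotropizes. Moreover,
\begin{equation}
\int^\infty|\sigma|\,dt<\infty,\qquad D(D-1)\lim_{t\to\infty}\dot a^2=F(h_\infty). \label{lim}
\end{equation}
(b) If (\ref{crit}) fails, the shape of an ever-expanding solution can converge only to an Einstein metric of nonpositive scalar curvature.}
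\medskip

Every invariant metric on a non-Abelian nilpotent group has $F>0$ and $S\ne0$ [15], and such groups exist for every $D\ge3$. Hence, in each dimension, (\ref{crit}) is necessary and sufficient for all ever-expanding models to isotropize.

We say that a solution {\it begins in a regular vacuum} if $\epsilon\to0$ at a finite past time, while $a$, $H$, $h$ and $\sigma$ tend to finite limits with $a>0$, $H>0$ and $\sigma\neq0$.

\medskip
\noindent{\bf Theorem 2.} {\it Assume (\ref{crit}). The ever-expanding solutions with $F(h_\infty)>0$ form an open set of initial data, on which $h_\infty$ is continuous. Those that begin in a regular vacuum form an open subset, and their curvature is bounded from that beginning onward. Every shape $h_*$ with $F(h_*)>0$ is the final shape of a solution. If $h_*$ is not Einstein, this solution can be chosen to begin in a regular vacuum.}
\medskip

Below, $c$ and $C$ are positive constants that may change from line to line.

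\section{Solutions in the Space of Shapes}

\noindent{\bf A. Evolution}

\medskip
\noindent{\bf 1. Ever-expanding solutions}

Consider an ever-expanding solution. By Eq.\ (\ref{ray}), $H$ decreases, $H\le1/t$, and $\int|\sigma|^2dt\le DH(0)$. On a bounded time interval, therefore, $a$ and $h$ stay in compact sets, $\sigma$ is bounded by Eq.\ (\ref{evol}), and $\epsilon$ is bounded by Eq.\ (\ref{con}). Since $a^{D\gamma_+}\epsilon$ is nondecreasing, $\epsilon$ also stays away from zero. Hence the solution exists for all $t\ge0$.

If $a$ were bounded, we would have $\epsilon\ge c$, and Eq.\ (\ref{ray}) would make $H$ negative. Thus $\tau\to\infty$. Since $b$ decreases to a limit $b_\infty\ge0$, also $s\to\infty$. As $d(b^2)/d\tau=2b'$, Eq.\ (\ref{b}) gives
\begin{equation}
\int_0^\infty(|v|^2+m)\,d\tau<\infty . \label{vm}
\end{equation}
So $|v|^2+m\to0$ along a sequence of times. By the constraint in Eq.\ (\ref{b}), the second relation of (\ref{lim}) then holds whenever $h$ converges. The same constraint shows that the nonincreasing function $E$ is never negative. Consequently
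\begin{equation}
0\le E\le D(D-1)b^2,\qquad \Omega\le\tfrac12D(D-1),\qquad \epsilon\le\epsilon_*e^{-2\tau}, \label{bounds}
\end{equation}
where $\epsilon_*=\frac12D(D-1)H(0)^2$. We choose the origin of time so that (\ref{mono}) holds on $(0,\epsilon_*]$.

We shall often use an inequality of the form
\begin{equation}
Q(\tau)\le C_0\,Q(\tilde\tau)\qquad\text{for }\tau\le\tilde\tau\le\tau+1, \label{slow}
\end{equation}
with a constant $C_0>1$. It holds for $Q=\epsilon$ and $Q=m$, because $a^{D\gamma_+}\epsilon$ is nondecreasing. If $f$ is nondecreasing it also holds for $Q=a\eta$, since $\eta$ is nondecreasing and $\eta(\lambda\epsilon)\ge\sqrt\lambda\,\eta(\epsilon)$ for $\lambda\le1$. We denote by $I_\tau$ the part of the evolution between $\tau-1$ and $\tau$.

\medskip
\noindent{\bf 2. Length of the trajectory}

Assume (\ref{crit}) and put
\[
J(x)=\int_0^x(\epsilon\eta)^{-2/3}d\epsilon=\int_0^xf^{2/3}\,\frac{d\epsilon}{\epsilon}.
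\]
Then $f$ must be nondecreasing, with $f(0+)=0$. The idea is that shear heats the fluid, while Eq.\ (\ref{bounds}) limits the energy that the fluid can hold. That bound gives
\begin{equation}
\int f^{2/3}d\tau\le\int_0^\infty f(\epsilon_*e^{-2\tau})^{2/3}d\tau=\tfrac12J(\epsilon_*).
\end{equation}
The energy equation in (\ref{evol}) can be written as
\[
\frac{d}{d\tau}J(\epsilon)=-D\gamma f^{2/3}+\frac{2\Sigma^2}{f^{1/3}\Omega^{1/2}} .
\]
Integrating it, we obtain
\begin{equation}
\int\frac{\Sigma^2\,d\tau}{f^{1/3}\Omega^{1/2}}\le\Big(\frac12+\frac{D\gamma_+}{4}\Big)J(\epsilon_*). \label{heat}
\end{equation}
Equation (\ref{b}) also gives
\begin{equation}
-D\,d\ln b/d\tau=\Sigma^2+\kappa\Omega, \label{lnb}
\end{equation}
so that $\int\Omega\,d\tau\le C\ln[b(0)/b]$. We now write
\[
\Sigma=\big(\Sigma^2f^{-1/3}\Omega^{-1/2}\big)^{1/2}\big(f^{2/3}\big)^{1/4}\,\Omega^{1/4}
\]
and apply H\"older's inequality. The result is
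\begin{equation}
L(\tau)\le C\,J(\epsilon_*)^{3/4}\Big[\ln\frac{b(0)}{b(\tau)}\Big]^{1/4}, \label{length}
\end{equation}
where $C$ depends only on $D$ and $\gamma_\pm$. This derivation is valid on any initial interval on which $H>0$ and $E\ge0$.

Since $f$ and $\Omega$ are bounded, Eq.\ (\ref{heat}) also implies
\begin{equation}
\int_0^\infty\Sigma^2d\tau<\infty . \label{L2}
\end{equation}
By Eq.\ (\ref{lnb}), inequality (\ref{slow}) then holds for $Q=b$, and hence for $Q=\mu$.

Suppose that $b_\infty>0$. Then $L$ is bounded by Eq.\ (\ref{length}), so $h$ converges. The function $|v|$ is integrable in $s$ and obeys $|v|'\le|S|\le C$. Thus $v\to0$ and $\Sigma\to0$. This proves Theorem 1(a) when $b_\infty>0$. The case $b_\infty=0$ is treated in Sec.\ 4.

\medskip
\noindent{\bf 3. Necessity of the criterion}

We now drop (\ref{crit}) and suppose that $h\to h_\infty$ with $S_\infty=S(h_\infty)\ne0$. Define $u$ by
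\begin{equation}
u'=1-\mu u,\qquad u(0)=0. \label{u}
\end{equation}
With $P=\int_0^s\mu\,ds$ we have $u=e^{-P}\int_0^se^Pds$, and Eq.\ (\ref{v}) gives the matrix identity $v=e^{-P}[v(0)-\int_0^se^PS\,ds]$. Since $\int e^Pds$ diverges,
\begin{equation}
v=-u\,[S_\infty+o(1)]. \label{vu}
\end{equation}
The bounded function $\tr(S_\infty h_\infty^{-1}h)$ therefore has derivative $-2u[|S_\infty|^2+o(1)]$. Hence $\int^\infty u\,ds<\infty$, and $u\to0$ because $u'\le1$. Each $I_\tau$ lasts at least $1/b(0)$ in the time $s$. Integrating Eq.\ (\ref{u}) over it, we find for large $\tau$
\begin{equation}
\int_{I_\tau}a\eta\,u\,ds\ge c . \label{force}
\end{equation}

If $f$ were nonincreasing, $a\eta=\sqrt m/f$ would be bounded, and the left side would tend to zero. So $f$ is nondecreasing, and (\ref{slow}) applies to $a\eta$. Let $f_k$ and $m_k$ be the values at $\tau=k$, and let $\ell_k=\int_{I_k}u\,ds$. Equation (\ref{force}) gives $f_k\le C\sqrt{m_k}\,\ell_k$. By Eqs.\ (\ref{vm}) and (\ref{slow}) the $m_k$ are summable, and so
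\[
\sum f_k^{2/3}\le C\Big(\sum m_k\Big)^{1/3}\Big(\sum\ell_k\Big)^{2/3}<\infty .
\]
Finally, $f_k\ge f(\epsilon(0)e^{-D\gamma_+k})$, and the integral test yields (\ref{crit}). Thus, if (\ref{crit}) fails, any final shape is Einstein. Its scalar curvature is nonpositive by the second relation of (\ref{lim}). This proves Theorem 1(b).

\bigskip
\noindent{\bf B. Initial state and singularity}

\medskip
We prove Theorem 2 in three steps, assuming (\ref{crit}).

(i) {\it Trapping.} Let $F(h_*)>0$, and choose $r$ so that $F\ge F_0>0$ within distance $2r$ of $h_*$. Fix $b_1$, and take data with $\dist(h,h_*)\le r$ and $0<b\le b_1$. As long as $h$ stays in the larger ball, we have $E\ge F_0$ and $D(D-1)b^2\ge F_0$. Equation (\ref{length}) then gives
\begin{equation}
L\le C\,J\big(\tfrac12D(D-1)H(0)^2\big)^{3/4}, \label{trap}
\end{equation}
with one constant for all these data. If $H(0)$ is small, the right side is less than $r$. The solution then never leaves the ball, expands forever, and has $F(h_\infty)\ge F_0$.

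Restart the estimate at a time $T$, where $H(T)\le1/T$. It shows that $h\to h_\infty$ uniformly in the data, so $h_\infty$ is continuous. Any ever-expanding solution with $F(h_\infty)>0$ meets the above conditions at a late time, with $h_*=h_\infty$, and so do all nearby solutions. This proves the first assertion.

(ii) {\it Starting from vacuum.} Since $1/\eta\le C/\sqrt\epsilon$, the variable $w=\int_0^\epsilon d\epsilon/\eta$ is well defined. It obeys
\[
\dot w=2|\sigma|^2-D\gamma H\sqrt\epsilon f .
\]
Near a state with $\epsilon=0$, $H>0$ and $\sigma\ne0$ we have $\dot w\ge c$. Take $w$ as the independent variable and determine $H$ from Eq.\ (\ref{con}). The equations for $(t,a,h,\sigma)$ are continuous in $w\ge0$ and locally Lipschitz in the unknowns, uniformly in $w$. Their solutions exist, are unique, and depend continuously on the data, in both directions and down to $w=0$.

Hence every such state that satisfies the constraints starts a solution with $\epsilon>0$, and beginning in a regular vacuum is an open property. The comoving components of the Riemann tensor are polynomials in $H$, $\sigma$, $\dot H$, $\dot\sigma$ and the curvature of $a^2h$. By Eqs.\ (\ref{evol})--(\ref{ray}) they are bounded near such a beginning. They are also bounded at late times when the solution isotropizes. This proves the second assertion.

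(iii) {\it Prescribing the final shape.} If $h_*$ is Einstein, take $h\equiv h_*$ and $\sigma\equiv0$. Otherwise decrease $r$ so that $S\neq0$ on the closed ball $B$ of radius $r$ about $h_*$. For $h_0\in B$ take the vacuum data
\[
h=h_0,\qquad a=a_0,\qquad \sigma=S(h_0)/a_0,\qquad \epsilon=0 .
\]
They satisfy $\dv\sigma=0$, and $D(D-1)b^2=|S|^2+F$ is independent of $a_0$. Thus $H(0)\to0$ uniformly as $a_0\to\infty$.

By (i) and (ii), for large $a_0$ the map $T:h_0\mapsto h_\infty$ is continuous on $B$ and moves each point by as little as we wish. In normal coordinates centered at $h_*$, the map $x\mapsto x-T(x)$ therefore sends $B$ into itself. By Brouwer's theorem it has a fixed point, and there $h_\infty=h_*$. Theorem 2 is proved.

\medskip
A regular vacuum is only the beginning of the matter. Since $a$ is concave, these solutions cannot be continued to $t=-\infty$. Nor do all solutions begin in this way. For stiff matter in type I we can choose the time so that $DH=1/t$. Then $y=\Sigma^2/[D(D-1)]$ obeys an equation equivalent to that of Refs.\ [5,6],
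\begin{equation}
\dot y=-4\alpha\Big(\frac{D-1}{2D}\Big)^nt^{-2n}\,y\,(1-y)^n . \label{typeI}
\end{equation}
For $n<1/2$ the factor $t^{-2n}$ is integrable at $t=0$. Every solution with $y(1)$ small then has $y(0+)<1$, and its density diverges as $t^{-2}$. The absence of a singularity stated in Ref.\ [6] for $0\le n<1$ is thus true only of a part of the solutions. For $n>1/2$ the same factor is integrable at infinity, so a positive $y$ has a positive limit. In that case $\sigma\to0$, as found in Ref.\ [6], but $\sigma/H$ does not tend to zero and the final state is not a Friedmann universe.

\bigskip
\noindent{\bf C. Examples}

\medskip
(i) For $\eta=\alpha\epsilon^n$, condition (\ref{crit}) reads $n<1/2$. For $\eta=\sqrt\epsilon\,[\ln(1/\epsilon)]^k$ at small $\epsilon$, it reads $k>3/2$. It is therefore not enough that $\eta/\sqrt\epsilon\to\infty$.

(ii) The Bianchi types II, III, IV, VI$_0$, VI$_h$ and VIII have no metric of constant curvature, and hence no Einstein metric. In each of them {\it every} expanding solution isotropizes if (\ref{crit}) holds, and {\it none} does if it fails.

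(iii) Type IX has shapes of negative scalar curvature [15]. Under (\ref{crit}), an open set of these closed universes expands forever and isotropizes. The recollapse theorem of Lin and Wald [16] assumes the dominant energy condition and does not apply. Ever-expanding type IX solutions with other anisotropic matter were found by Calogero and Heinzle [17].

(iv) Under (\ref{crit}) we have $H_i/H\to1$ for all $i$, and the ratio of any two comoving lengths has a finite positive limit. Dimensional reduction is then impossible in an ever-expanding model, whether the extra space is flat or curved. In particular, the $n=1$ example of Ref.\ [6] has no analog for $n<1/2$.

\section{More General Solutions}

To finish the proof of Theorem 1(a), we assume (\ref{crit}) and let $b_\infty=0$. This case includes solutions that approach a flat Friedmann universe. Put
\[
N=|v|^2+|S|^2 .
\]
If $E$ or $N$ vanishes at some time, then $v\equiv0$ afterward and there is nothing to prove. So let both be positive. All estimates below refer to late times.

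The letter $M$ denotes a function of the form $Ce^{CL}$, where $C$ may change from line to line. The quantities $F$ and $S$ are polynomials in $h$ and $h^{-1}$. Hence they and their first three covariant derivatives on $\mathcal P$ are bounded by $M$ within unit distance of $h(s)$. By Eq.\ (\ref{length}),
\begin{equation}
Mb^{\delta}\to0\qquad\text{for every }\delta>0 . \label{M}
\end{equation}

\medskip
\noindent{\bf A. The curvature force}

\medskip
We use three known facts.

(i) A Ricci-flat homogeneous Riemannian metric is flat [18].

(ii) If the universal cover of $X$ is diffeomorphic to $\mathbb R^D$, every invariant metric is flat or has negative scalar curvature [19].

(iii) A semialgebraic function on a half-line grows at most polynomially [20]. Applying this to suprema over balls of matrices, we see that a locally bounded semialgebraic function on the closed set $\mathcal P$ is bounded by a polynomial in $\|h\|$. Along the solution it is therefore bounded by $M$.

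\medskip
\noindent{\bf 1. Spaces with no flat shape}

By (i) and (iii), $|S|^2+F^2/D=|{\rm Ric}|^2\ge1/M$. Also $|F|\le E+|v|^2$ and $|v|^2=E-F$, while $ME\to0$ by Eqs.\ (\ref{bounds}) and (\ref{M}). It follows that
\begin{equation}
1/M\le N\le M. \label{N1}
\end{equation}

\medskip
\noindent{\bf 2. Spaces with a flat shape}

By (ii), $F\ge0$, and its zero set $Z$ consists of the flat shapes. An invariant vector field has constant length and constant divergence. Gauss' theorem on large balls of the flat cover shows that this divergence vanishes. The divergence depends only on the volume form, so it vanishes for every shape. The first variation of the scalar curvature then gives ${\rm grad}\,F=2S$.

We next find the kernel of the nonnegative form ${\rm Hess}\,F$ at a point $z\in Z$. An invariant trace-free variation of $z$ splits orthogonally as $\mathcal L_\xi z+y$, where $\xi$ is an invariant vector field and $\dv y=0$. The flow $\varphi_\xi$ of $\xi$ preserves $Z$, so $\mathcal L_\xi z$ lies in the kernel. The variation $y$ changes the Ricci tensor by $\frac12\nabla^*\nabla y$, so ${\rm Hess}\,F(y,y)=\frac12|\nabla y|^2$. Thus the kernel consists of the variations with $y$ parallel.

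For small parallel $y$, the metric $\varphi_\xi^*(z+y)$, rescaled to the fixed volume, is flat. Hence $Z$ contains a submanifold through $z$ whose tangent space is the whole kernel. The Hessian is positive definite transversally to it, and Taylor's formula gives $F\ge c\dist(\cdot,Z)^2$ near $z$.

Let $d_e$ be the Euclidean matrix distance to $Z$. The function $d_e^2/F$, set equal to zero on $Z$, is therefore semialgebraic and locally bounded. By (iii) it is at most $M$. Moreover $\dist(h,Z)\le Md_e$. This follows by comparing the two norms if $d_e$ is small relative to the least eigenvalue of $h$, and from $\dist(h,Z)\le C+L$ otherwise. We conclude that
\[
\dist(h,Z)^2\le MF\le Mb^2 .
\]

Join a nearest point of $Z$ to $h$ by a geodesic parametrized on $[0,1]$, and let $x$ be its final velocity. Put $A=\frac12{\rm Hess}\,F=\nabla S$. At the starting point $F=0$, $S=0$ and $A\ge0$. Since $M|x|^3=o(F)$, Taylor's formula along the geodesic gives
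\begin{equation}
\begin{gathered}
|x|^2\le MF,\qquad |S|\le M|x|,\qquad A\ge-M|x|,\\
\langle S,x\rangle=F+o(F),\qquad \langle Ax,x\rangle=F+o(F).
\end{gathered}\label{taylor}
\end{equation}
In particular $F\le2|S||x|$, so that $F/M\le|S|^2\le MF$, and
\begin{equation}
E/M\le N\le ME . \label{N2}
\end{equation}

\bigskip
\noindent{\bf B. Weak friction near flat shapes}

\medskip
Suppose that $X$ has a flat shape. We show that at late times
\begin{equation}
\mu<b^{1/2}\quad\Longrightarrow\quad E\le b^6 . \label{claim}
\end{equation}
Let $\mu<b^{1/2}$ at $\tau_1$, and put $\beta=b(\tau_1)$. Let $j$ be the largest integer with $C_0^{\,j}\le\beta^{-0.1}$. By (\ref{slow}), on the window $[\tau_1-j,\tau_1]$ we have
\[
b\le\beta^{0.9},\qquad \mu\le\beta^{0.4}.
\]
The first bound shows that the whole window moves to infinity as $\beta\to0$. Since $M$ is nondecreasing, $M\beta^\delta\to0$ on the window for every $\delta>0$. The symbols $o(\cdot)$ below are uniform on the window.

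Put $\rho=\beta^{0.1}$. By Eq.\ (\ref{taylor}), $A+\rho\ge\rho/2$, and the vector
\[
Y=(A+\rho)^{-1}S
\]
satisfies $|Y|\le\beta^{-0.2}\sqrt E$. Expanding $\langle(A+\rho)(Y-x),Y-x\rangle\ge0$, we find
\[
\langle Y,S\rangle\ge2\langle S,x\rangle-\langle(A+\rho)x,x\rangle=F+o(F).
\]
The covariant derivative of $Y$ is $Y'=(A+\rho)^{-1}(Av-A'Y)$. Here $\|A'\|\le M|v|$ and $(A+\rho)^{-1}A\le1$. Therefore
\begin{align*}
\langle Y,v\rangle'&\le|v|^2-\langle Y,S\rangle+\mu|Y||v|+M|Y||v|^2/\rho\\
&\le|v|^2-F+o(E)\ \le\ 2|v|^2-E/2 .
\end{align*}
Integrate this over an $I_\tau$ contained in the window. Its duration in $s$ is at least $c/b(\tau)$, and $E$ is nonincreasing. Hence
\begin{equation}
E(\tau)\le C\,b(\tau)\int_{I_\tau}|v|^2ds+C\beta^{0.7}E(\tau-1). \label{step}
\end{equation}

We use this inequality twice. First, $\int_{I_\tau}|v|^2ds=\int_{I_\tau}b\Sigma^2d\tau=o(b(\tau))$ by Eq.\ (\ref{L2}). So $E=o(b^2)$ on $[\tau_1-j+1,\tau_1]$. On that interval the constraint gives $\Omega\ge c$, and thus
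\[
b/\mu\le f/(2\sqrt\Omega)=o(1).
\]
Second, for $I_\tau$ contained in that interval, Eq.\ (\ref{E}) now gives
\[
b(\tau)\int_{I_\tau}|v|^2ds\le o(1)\int_{I_\tau}\mu|v|^2ds\le o(1)\,E(\tau-1).
\]
For small $\beta$, Eq.\ (\ref{step}) then yields $E(\tau)\le C_0^{-70}E(\tau-1)$. After $j-1$ steps we have $E(\tau_1)\le C\beta^7\le\beta^6$, which proves (\ref{claim}).

\bigskip
\noindent{\bf C. Convergence of the shape}

\medskip
Now let $X$ be arbitrary. From Eq.\ (\ref{v}) and $|S'|\le M|v|$ we obtain
\begin{gather*}
\big(|v|\langle v,S\rangle\big)'\le-|v||S|^2+2\mu|v|^2|S|+M|v|^3,\\
|N'|\le2\mu|v|^2+M|v||S| .
\end{gather*}
In the first line the term $-\langle v,S\rangle^2/|v|$ has been dropped. Define $\Phi=|v|\langle v,S\rangle/N$. Using $|v|,|S|\le\sqrt N$ and $|S|^2=N-|v|^2$, we find
\begin{equation}
|v|\le-\Phi'+\mathcal R,\qquad \mathcal R=M(1+\mu)|v|^2/\sqrt N . \label{Phi}
\end{equation}
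We estimate $\mathcal R$ in three cases, using Eq.\ (\ref{M}) and $E\le Cb^2$.

(i) If $X$ has no flat shape, Eq.\ (\ref{N1}) and $\mu\ge b$ give
\[
\mathcal R\le M\mu|v|^2/b\le-CE^{-7/8}E' .
\]

(ii) If $X$ has a flat shape and $\mu\ge b^{1/2}$, Eq.\ (\ref{N2}) gives
\[
\mathcal R\le M\mu|v|^2(bE)^{-1/2}\le-CE^{-7/8}E' .
\]

(iii) If $X$ has a flat shape and $\mu<b^{1/2}$, then $E\le b^6$. Equation (\ref{b}) gives $m\ge cb^2$ and $-b'\ge cb^2$. Hence
\[
\mathcal R\le M\sqrt E\le Mb^3\le-Cb' .
\]

In every case $\mathcal R\le-C(E^{1/8}+b)'$, so $\mathcal R$ is integrable. Since $|\Phi|\le|v|$, integration of Eq.\ (\ref{Phi}) gives $L\le C+|v|$. By Eq.\ (\ref{vm}), $v\to0$ along a sequence of times. The nondecreasing function $L$ is therefore bounded, and $h$ converges.

\bigskip
\noindent{\bf D. Decay of the shear}

\medskip
It remains to exclude brief peaks of $\Sigma$. The function $M$ is now bounded. Equations (\ref{N1}) and (\ref{N2}) then show that $N(\tilde\tau)\le CN(\tau)$ for all late $\tau\le\tilde\tau$. Fix a late $\tau_1$ and put
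\[
\beta=b(\tau_1),\qquad \mu_1=\mu(\tau_1-1),\qquad \lambda^2=\int_{\tau_1-2}^{\tau_1}\Sigma^2d\tau .
\]
By (\ref{slow}), $\mu\le C\mu_1$ on $I_{\tau_1-1}$, $\mu\ge c\mu_1$ on $I_{\tau_1}$, and $\beta\le b\le C\beta$ on both.

Equation (\ref{v}) implies
\[
N\le-2\langle v,S\rangle'+C(1+\mu^2)|v|^2 .
\]
Multiply this by $\chi^2$, where $\chi(\tau)$ is a translate of a fixed bump function, supported in $I_{\tau_1-1}$. Then $|\chi'|\le Cb\le C$. Integrating by parts, and absorbing the term containing $\chi\chi'|v||S|$, we get
\[
\int\chi^2N\,ds\le C(1+\mu_1^2)\,\beta\lambda^2 .
\]
Since $\int\chi^2ds\ge c/\beta$, the bound $\sqrt N\le C(1+\mu_1)\beta\lambda$ holds at some point of $I_{\tau_1-1}$. With a larger constant it holds throughout $I_{\tau_1}$.

If $\mu_1\le1$, this already gives $\Sigma(\tau_1)\le C\lambda$. If $\mu_1>1$, then on $I_{\tau_1}$
\[
|v|'\le-\mu|v|+|S|\le\mu_1\,(C\beta\lambda-c|v|).
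\]
By the definition of $\lambda$, $|v|\le C\beta\lambda$ at some point of $I_{\tau_1}$. The last inequality preserves a bound of this form, so again $\Sigma(\tau_1)\le C\lambda$. By Eq.\ (\ref{L2}), $\lambda\to0$ as $\tau_1\to\infty$. Hence $\Sigma\to0$, and the proof of Theorem 1 is complete.

\section{Conclusions}

We have determined how much shear viscosity is needed to isotropize all ever-expanding homogeneous cosmologies with a comoving barotropic fluid. Among the laws obeying (\ref{mono}), the condition is the convergence of $\int_0(\epsilon\eta)^{-2/3}d\epsilon$, which for a power law means $n<1/2$. The shape of space then freezes, the Hubble functions become asymptotically equal, and dimensional reduction cannot occur. The frozen shape can be any invariant metric of negative scalar curvature. Isotropic expansion therefore need not mean a Friedmann geometry.

These are results about the first-order viscosity law used in Refs.\ [4--6]. The Appendix shows that, for a power law and a non-Einstein final shape of negative scalar curvature, the viscous stress eventually exceeds the energy density. The dominant energy condition then fails, which is why there is no conflict with Ref.\ [2]. The fluid is also far from equilibrium in this regime, so a causal transport theory may behave differently. That question, and the case of tilted fluids, are not addressed here.

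\section*{Appendix: Solution in the Late Stage}
\setcounter{equation}{0}
\renewcommand{\theequation}{A\arabic{equation}}

Let $\eta=\alpha\epsilon^n$ with $0\le n<1/2$, and let $\gamma$ be constant. Consider an ever-expanding solution with $F(h_\infty)>0$ and $S_\infty\ne0$. By Theorem 1 and Eq.\ (\ref{b}), $a\sim b_\infty t$ with $b_\infty>0$, and $m\to0$. The energy equation reads
\begin{equation}
m'=-(D\gamma-2)bm+2a\eta|v|^2 . \label{m}
\end{equation}
It implies $\int_{I_\tau}a\eta|v|^2ds\le Cm(\tau)$. From Eqs.\ (\ref{slow}), (\ref{vu}) and (\ref{force}) we then have
\[
c\le\int_{I_\tau}a\eta\,ds\int_{I_\tau}a\eta\,u^2ds\le C\,(a\eta\,m)(\tau).
\]
Hence $a\eta\to\infty$ and $a\eta\sqrt m\to\infty$.

By Eqs.\ (\ref{u}) and (\ref{m}), the function $\psi=u/\sqrt m$ obeys $\psi'\le-a\eta\psi+m^{-1/2}$ at late times. Thus $\psi\to0$, that is, $|v|^2/m\to0$. The function $q=2a\eta u$ satisfies
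\[
q'=2a\eta(1-q)+q\big[(2-D-nD\gamma)b+2na\eta|v|^2/m\big]
=2a\eta\big[1-(1+o(1))q\big].
\]
Therefore $q\to1$, and Eq.\ (\ref{vu}) becomes
\begin{equation}
-2\eta\sigma=[S_\infty+o(1)]/a^2 . \label{balance}
\end{equation}
This is the balance between stress and curvature of Ref.\ [12], which is here reached dynamically. The ratio of the viscous stress to the density behaves as $|S_\infty|/m$ and diverges.

Put $\nu=(1+n)D\gamma$ and $\Lambda=(1+n)|S_\infty|^2/(2\alpha b_\infty)$. Substituting Eq.\ (\ref{balance}) into the energy equation gives
\[
\frac{d}{da}\big(a^\nu\epsilon^{1+n}\big)=[\Lambda+o(1)]\,a^{\nu-4}.
\]
Integration yields
\begin{equation}
\epsilon^{1+n}\sim
\begin{cases}
\Lambda\,a^{-3}/(\nu-3), & \nu>3,\\
\Lambda\,a^{-3}\ln a, & \nu=3,\\
{\rm const}\cdot a^{-\nu}, & \nu<3.
\end{cases}
\end{equation}
For $\nu>3$ the late matter is created by the gravitational field. In this case $\epsilon\propto t^{-3/(1+n)}$ and $\Sigma\propto t^{-(1-2n)/(1+n)}$, with exponents that depend neither on $D$ nor on $\gamma$.

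As an example, every Bianchi type II shape has $F>0$ and, in a Ricci eigenframe, $S=\frac23F\,{\rm diag}(2,-1,-1)$. Here $F(h_\infty)=6b_\infty^2$. For stiff matter with constant viscosity $\alpha$, every expanding type II solution therefore obeys
\[
H\sim\frac1t,\qquad \epsilon\sim\frac{16}{\alpha t^3},\qquad
\sigma\sim\frac{2}{\alpha t^2}\,{\rm diag}(-2,1,1).
\]

\newpage
\begin{enumerate}
\item C. W. Misner, Astrophys. J. 151, 431 (1968).
\item C. B. Collins and S. W. Hawking, Astrophys. J. 180, 317 (1973).
\item R. M. Wald, Phys. Rev. D 28, 2118 (1983).
\item V. A. Belinskii and I. M. Khalatnikov, Sov. Phys. JETP 42, 205 (1976).
\item A. Banerjee, S. B. Duttachoudhury, and A. K. Sanyal, J. Math. Phys. 26, 3010 (1985).
\item W.-H. Huang, J. Math. Phys. 31, 659 (1990). [gr-qc/0308060]
\item R. J. van den Hoogen and A. A. Coley, Class. Quantum Grav. 12, 2335 (1995). [gr-qc/9605062]
\item I. S. Kohli and M. C. Haslam, arXiv:1207.6132.
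\item D. Shogin, P. A. Amundsen, and S. Hervik, arXiv:1412.4915.
\item C. Ganguly, arXiv:2008.02286.
\item C. Ganguly and J. Quintin, arXiv:2109.11701.
\item J. P. Mimoso and P. Crawford, Class. Quantum Grav. 10, 315 (1993).
\item M. Thorsrud, B. D. Normann, and T. S. Pereira, arXiv:1911.05793.
\item A. Haraux and M. A. Jendoubi, J. Differential Equations 144, 313 (1998); P. B\'egout, J. Bolte, and M. A. Jendoubi, arXiv:1411.8005.
\item J. Milnor, Adv. Math. 21, 293 (1976).
\item X.-F. Lin and R. M. Wald, Phys. Rev. D 41, 2444 (1990).
\item S. Calogero and J. M. Heinzle, arXiv:1002.1913.
\item D. V. Alekseevskii and B. N. Kimel'fel'd, Funct. Anal. Appl. 9, 97 (1975).
\item L. B\'erard-Bergery, Ann. Sci. \'Ecole Norm. Sup. (4) 11, 543 (1978).
\item J. Bochnak, M. Coste, and M.-F. Roy, Real Algebraic Geometry (Springer, Berlin, 1998), Sec. 2.6.
\end{enumerate}

\end{document}
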